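# Permanent predictability of a chaotic reactor by rare interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper deals with chaotic systems in which one parameter follows a schedule fixed in advance. It is proved that, for a class of planar systems, such a schedule can make all initial states in a bounded set converge exponentially to one trajectory. This trajectory follows any prescribed orbit of a horseshoe for all but a vanishing fraction of the time. The parameter leaves its nominal value at only $O(\log K)$ of the first $K$ steps, and at a homoclinic tangency these departures tend to zero. The assumptions are verified analytically for a tubular reactor with mass recycle and large activation energy. For the logistic map the limits of the effect are found exactly: the threshold decay rate of the departures is $4^{-k}$, and their least number is asymptotically $\log_2K$.

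**Keywords:** Chaos, Chemical reactor, Predictability, Open-loop control, Homoclinic tangency.

## 1 Introduction

A chaotic process amplifies errors in its initial state, so a forecast normally expires. Berezowski [1] simulated a tubular reactor with recycle whose reaction rate is multiplied by $\exp(-\omega/k)$, where $k$ is discrete time. He observed that this start-up erases early disturbances, so that the later chaotic course can be reproduced. The evidence is numerical and covers a finite time. The sequel [2], also numerical, treats regularly spaced bursts and chaos that ends in periodic motion. Neither paper decides whether a reactor can work chaotically and remain predictable for ever. It is shown below that it can.

We consider systems $z_{k+1}=F_{u_k}(z_k)$ with nominal parameter $u=1$. The *schedule* $(u_k)$ does not depend on the state. A step with $u_k\ne1$ is an *intervention*, and $\mathcal N(K)$ is the number of interventions before time $K$. A set of initial states is *predictable* if the diameter of its image at time $k$ tends to zero. A trajectory *follows* an orbit $\bar z_k$ if $|z_k-\bar z_k|\to0$ along a set of times of density one. It then has the same time averages as $\bar z_k$.

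Steering onto a stable manifold by a small change of a parameter is due to Ott, Grebogi and Yorke [3], whose method measures the state. Entrainment control [4,5] needs no measurement, but keeps a force acting throughout. Mettin [6] reduced this force numerically for periodic goals.

The closest rigorous results concern wandering domains near homoclinic tangencies [7–10]. There a specially selected autonomous map has an open set of points with prescribed statistics. The idea of returning repeatedly to a fold comes from these works, and exchanging expanding and contracting directions is an idea of Mañé and Bochi [11]. Here the family of maps is given, only one scalar is varied, and no thickness assumption is made on the horseshoe.

In one complex variable, Peters and Vivas [12] obtained wandering discs under an exponentially decaying perturbation by repeated passages near a degenerate critical point. Ji [13] excluded such discs when the decay is sufficiently fast. Section 2 uses the same passages, and a binding argument in the style of [14], to find the exact threshold for the real logistic map. Sections 3 and 4 contain the main result.

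Below, $c$ and $C$ denote positive constants that may change from line to line, except that in Section 4 the letter $c$ is a parameter.

## 2 Logistic system

The simplest example is

$$x_{k+1}=4u_kx_k(1-x_k),\qquad 0<u_k\le1. \tag{1}$$

**Theorem 1.** *Let $S\subset(0,1)$ be compact.*

*(a) There is a schedule in $[\frac12,1]$ that makes $S$ predictable, with $1-u_k\le4^{-k+o(k)}$ and $\mathcal N(K)\sim\log_2K$.*

*(b) For every nominal orbit $\bar x_k$ there is a schedule in $[\frac12,1]$, with $u_k\to1$ and $\mathcal N(K)\sim\log_2K$, that makes $S$ predictable and makes its trajectories follow $\bar x_k$.*

*(c) If $1-u_k=O(4^{-k})$, no interval of positive length is predictable.*

*(d) If $\inf u_k>0$ and an interval of positive length is predictable, then $\mathcal N(K)\ge\log_2K-C$.*

*Proof.* Put $x=\sin^2\varphi$ with $0\le\varphi\le\pi/2$. One step consists of the tent map $\mathcal T(\varphi)=\min(2\varphi,\pi-2\varphi)$ followed by $h_u(\varphi)=\arcsin(\sqrt u\sin\varphi)$. With $\nu=(1-u)/u$,

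$$h_u'(\varphi)=\frac{\cos\varphi}{\sqrt{\cos^2\varphi+\nu}}\le1,\qquad h_u(\pi/2)=\frac\pi2-\psi,\quad \tan\psi=\sqrt\nu. \tag{2}$$

*Parts (a) and (b).* Hold $u=\frac12$ until a time $t_0$. Each such step squares $1-2x$, so $S$ converges uniformly to the fixed point $\varphi=\pi/4$. Divide later time into blocks $[t_j,t_{j+1})$ of length

$$B_j=4+\lfloor2^j/(j+1)^2\rfloor=1+T_j+N_j.$$

For (a) take $N_j=0$. For (b) take $T_j=\lceil\sqrt{B_j}\rceil$. Only the first step of each block is an intervention.

Suppose that the reference trajectory starts a block at $\pi/4$, and omit the index $j$. As $\psi$ runs over $[\pi2^{-T-1},\pi2^{-T}]$, the point $\pi/2-\psi$ runs over a full monotone branch of $\mathcal T^T$. Hence a value $u=\cos^2\psi\ge\frac12$ can be chosen so that, $T$ steps after the intervention, the trajectory is at the midpoint of any desired branch of $\mathcal T^N$. It then ends the block at $\pi/4$ again.

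In (b), choose the branch containing the target point at that time. With $i\le N$ steps left in the block, the angular distance from the target is at most $2^{-i}$. Since $T_j=o(B_j)$, the reference trajectory follows the target.

Let $\Delta_j$ be the largest angular distance of the image of $S$ from $\pi/4$ at time $t_j$. By (2), $h_u'\le2^T\cos\varphi$, so the intervention reduces this distance to at most $2^{T+1}\Delta_j^2$. Each later step at most doubles it. Thus $\Delta_{j+1}\le4^{B_j}\Delta_j^2$, and

$$2^{-j}\log_2\Delta_j\le\log_2\Delta_0+\sum_{i\ge0}2^{-i}B_i.$$

The series converges, so the right side is at most $-1$ when $t_0$ is large. Throughout block $j$ the distance is then at most $2^{B_j-2^j}\to0$.

Finally, $t_j\sim B_j\sim2^j/j^2$, which gives $\mathcal N(K)\sim\log_2K$. Also $1-u_{t_j}\le\pi^24^{-T_j}$, and in case (a) we have $T_j\sim t_j$.

*Part (c).* Let $J_k$ be the images of an interval in the coordinate $\varphi$, and suppose that their lengths $\ell_k>0$ tend to zero. Let $w_k$ be the greatest distance from $\pi/2$ of a point of $\mathcal TJ_k$. Then $w_k\ge|\mathcal TJ_k|\ge\ell_k$. Call $k$ a *return* if $w_k\le\eta$, where $\eta$ is small. Only large $k$ are considered, and the constants do not depend on $\eta$.

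If $k$ is not a return, (2) gives $\ell_{k+1}\ge2(1-C\eta^{-2}4^{-k})\ell_k$. The product of the bracketed factors over all large $k$ exceeds $\frac12$. In particular, there are infinitely many returns.

At a return, half of $\mathcal TJ_k$ lies at distance at least $w_k/2$ from $\pi/2$. Hence

$$\ell_{k+1}\ge c\,\ell_k\min(1,2^kw_k).$$

The interval $J_{k+2}$ lies within $C\max(w_k,2^{-k})$ of $0$, and its distance from $0$ at most doubles at each later step. The next return $k^+$ therefore satisfies $2^{k^+-k}\ge c/\max(w_k,2^{-k})$. Combining these estimates gives

$$\ell_{k^+}\ge c_0\,\ell_k\min(1/w_k,\ 4^kw_k) \tag{3}$$

for a constant $c_0>0$. Take $\eta\le c_0$, and call a return *deep* if $c_04^kw_k<1$. For every other return, $\ell_{k^+}\ge\ell_k$. So there are infinitely many deep returns $k_1<k_2<\cdots$. At these $w_k\le2^{-k}$, whence

$$k_{j+1}\ge2k_j-C,\qquad \ell_{k_{j+1}}\ge c_04^{k_j}\ell_{k_j}^2.$$

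The first inequality gives $k_j\ge c2^j$. By the second, $2^{-j}\log_2\ell_{k_j}$ then increases by at least a fixed positive amount at every large $j$. This contradicts $\ell_k\le\pi/2$.

*Part (d).* Since $h_u'\ge c\cos\varphi$, an intervention takes length $\ell$ to at least $c\ell^2$. A run of $i$ nominal steps takes it to at least $\min(2^{i-1}\ell,\pi/2)$. So there are infinitely many interventions $k_j$. For large $j$, the numbers $L_j=\log_2(\pi/(2\ell_{k_j}))\ge0$ satisfy

$$L_{j+1}\le2L_j+C-(k_{j+1}-k_j).$$

Hence $L_j=O(2^j)$, then $k_{j+1}-k_j=O(2^j)$, and finally $k_j=O(2^j)$. ∎

In particular, no start-up of finite duration makes (1) permanently predictable.

## 3 Non-autonomous planar system

Let $F_u$ be a smooth family of diffeomorphisms of a planar region onto their images. Put $F=F_1$, and let $S$ be a set of initial states. We make four assumptions.

**(H1) Dissipative horseshoe.** $F$ has a mixing horseshoe $\Lambda$ containing a fixed point $P$. On $\Lambda$ we have $\|DF^k|_{E^s}\|\le C\mu^k$ and $\|DF^k\|\le CM^k$, with $\mu M<1$.

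**(H2) Effective parameter.** At $u=1$, the vector $\partial_uF_u(P)$ does not lie in $E^s(P)$.

**(H3) Fold.** There are a compact arc $\Gamma\subset W^u(P)$ and a $C^1$ function $U$ near $\Gamma$ such that the curve $u\mapsto F_u(z)$ crosses $W^s_{\rm loc}(P)$ transversally at $u=U(z)$. The maximum, or the minimum, of $U$ on $\Gamma$ is not attained at an endpoint. Denote this extreme value by $u_*$.

**(H4) Start-up.** Some $F_{u_\circ}$ has a fixed point $z_\circ$ that attracts $S$ uniformly. A finite string of parameter values carries $z_\circ$ into $W^s(P)$.

Given (H2), a quadratic homoclinic tangency of $P$ implies (H3) with $u_*=1$: take for $\Gamma$ a short arc through a point of tangency close to $P$.

**Theorem 2.** *Assume (H1)–(H4). Let $\bar z_k$ be any orbit in $\Lambda$, and let $\epsilon_k>0$ satisfy $k^{-1}\log\epsilon_k\to0$. There are a schedule and a trajectory $z_k$ of the scheduled system such that:*

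*(i) every trajectory starting in $S$ is within $Ce^{-ck}$ of $z_k$;*

*(ii) $z_k$ follows $\bar z_k$;*

*(iii) $\mathcal N(K)=O(\log K)$;*

*(iv) $|u_k-1|\le|u_*-1|+\epsilon_k$ for all large $k$.*

*If (ii) is required only on a set of times of lower density at least $1-\eta$, where $0<\eta<1$, then one can take $\epsilon_k=\rho^k$ for some $\rho=\rho(\eta)<1$.*

We use three standard properties of horseshoes [15,16], valid for some $\lambda>1$.

- **(S1)** Itineraries can be joined by connecting words of bounded length. Points whose itineraries agree at times $|i|\le T$ are $O(\lambda^{-T})$ apart, and so are their local stable and unstable manifolds. These manifolds vary continuously in $C^1$.
- **(S2)** A curve crossing $W^s_{\rm loc}(p)$ uniformly transversally has a subarc of length $O(\lambda^{-N})$ at the crossing with the following properties. Its $i$-th image, $0\le i\le N$, is $O(\lambda^{-\min(i,N-i)})$-close to $F^ip$. Its $N$-th image is $O(\lambda^{-N})$-close to the arc $W^u_{\rm loc}(F^Np)$. This is the inclination lemma.
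- **(S3)** Near $\Lambda$ there is a narrow stable cone field invariant under $DF^{-1}$. After a slight increase of $\mu$ and $M$, the bounds in (H1) hold along orbit segments near $\Lambda$. The first bound applies to vectors that stay in the cones.

Choose $m$ so that $F^{-m}\Gamma$ lies in $W^u_{\rm loc}(P)$, close to $P$.

**Lemma 1.** *Let $|z-P|$ be small, let $T$ be large, and let $N\ge3T$ and $B=2N+m+2$. For every orbit segment $\bar z_0,\dots,\bar z_B$ in $\Lambda$ there are $u,u'$ such that the map $\Psi=F^N\circ F_{u'}\circ F^{N+m}\circ F_u$ satisfies*

$$|u-1|\le C(|z-P|+\lambda^{-T}),\qquad |u'-u_*|\le C\lambda^{-T},\qquad |\Psi(z)-P|\le C\lambda^{-T}, \tag{4}$$

$$\|D\Psi(z)\|\le C(\mu M)^N. \tag{5}$$

*The intermediate states lie in a fixed compact set. For each $R\ge1$, all but $4T+4R+C$ of them are within $C\lambda^{-R}$ of the corresponding $\bar z_i$. The constants depend only on the system.*

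*Proof.* By (S1), choose $p,p'\in\Lambda$ that have the itinerary of $P$ at all times outside $(T,N-T)$. Inside this window, apart from connecting words, let them copy the itineraries of $\bar z_1$ and $\bar z_{N+m+2}$ respectively. The points $p$, $F^Np$, $p'$ and $F^Np'$ are all $O(\lambda^{-T})$-close to $P$.

By (H2), the curve $u\mapsto F_u(z)$ crosses $W^s_{\rm loc}(p)$ uniformly transversally at $u=1+O(|z-P|+\lambda^{-T})$. By (S2), there is an interval $I$ of such values on which

$$\Gamma'(u)=F^{N+m}F_u(z)$$

traces an arc that is, after reparametrization, $O(\lambda^{-T})$-close to $\Gamma$.

By (H3), (S1) and the implicit function theorem, there is a $C^1$ function $U'=U+O(\lambda^{-T})$ near $\Gamma$ such that

$$F_{U'(w)}(w)\in W^s_{\rm loc}(p'). \tag{6}$$

For large $T$, the function $U'\circ\Gamma'$ has an extremum at an interior point $u$ of $I$, with value $u'=u_*+O(\lambda^{-T})$. These are the required parameters. The first run of $N$ nominal steps shadows the orbit of $p$ as in (S2). The second run approaches the orbit of $p'$ exponentially, by (6). This proves (4) and the statements about intermediate states.

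To prove (5), write

$$D\Psi(z)=D_2\,A\,D_1\,DF_u(z).$$

Here $D_1$ and $D_2$ are the derivatives of the two runs, both of norm $O(M^N)$. The matrix $A$ is the bounded derivative of $F_{u'}\circ F^m$.

Let $e=\partial_uF_u(z)$. Since $u$ is an interior extremum, $dU'$ annihilates the vector $d\Gamma'/du=DF^mD_1e$. Differentiating (6) along this vector shows that $AD_1e$ is tangent to $W^s_{\rm loc}(p')$. Hence

$$|D_2AD_1e|=O(\mu^NM^N).$$

Next, let $e'$ be a unit vector with $D_1e'$ in the stable cone. By (S3), $e'$ and all its intermediate images lie in stable cones. Thus $|D_1e'|=O(\mu^N)$, and

$$|D_2AD_1e'|=O(M^N\mu^N).$$

By (H2), the length of $e$ and its angle with $e'$ are bounded below. The two estimates therefore give (5). ∎

*Proof of Theorem 2.* Choose $\chi>0$ so that the bound (5) is at most $\frac12e^{-\chi B}$ for all large $N$. Let $L\ge2$ bound the first two derivatives of the maps used in Lemma 1, on an $r_0$-neighbourhood of its compact set, where $r_0\le1$.

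Suppose that a trajectory starts a block at distance $\Delta\le r_0L^{-B}$ from $z$. After $i$ steps its distance is at most $L^i\Delta$. Summing the Taylor remainders bounds its final distance by

$$\tfrac12e^{-\chi B}\Delta+\sum_{i<B}L^{B-i-1}L^{2i+1}\Delta^2\le\left(\tfrac12e^{-\chi B}+L^{2B}\Delta\right)\Delta.$$

Put $Q=2L^2e^\chi$. Then

$$\Delta\le r_0Q^{-B}\quad\Longrightarrow\quad\text{final distance}\le e^{-\chi B}\Delta. \tag{7}$$

Choose $1<\vartheta<2$ with $(\vartheta-1)\log Q\le\chi/2$. For a large $N_0$ put

$$N_j=\lceil N_0\vartheta^j\rceil,\qquad B_j=2N_j+m+2,\qquad t_{j+1}=t_j+B_j.$$

Then $B_j\le(\vartheta-1)(t_j-t_0)+C_0$, where $C_0=2N_0+m+4$. Let $r=r_0Q^{-C_0}$. This number does not depend on $t_0$ or on the target orbit.

By (H4), a fixed string carries $z_\circ$ to a point as close to $P$ as Lemma 1 requires. Precede this string by so many steps with parameter $u_\circ$ that the final image of $S$ lies within $r$ of that point. This defines the start-up and its duration $t_0$. The reference trajectory $z_k$ is the one starting at $z_\circ$.

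Now apply Lemma 1 on successive blocks, with large values $T_j\le N_j/3$ and the corresponding segments of the target. The last inequality in (4) allows the construction to continue indefinitely.

By (7) and induction, the distance of any trajectory from $z_{t_j}$ is at most $re^{-\chi(t_j-t_0)}$, which is at most $r_0Q^{-B_j}$. Inside block $j$ the distance is at most $r_0e^{-\chi(t_j-t_0)/2}$. Since $t_{j+1}=O(t_j)$, this proves (i). There are at most two interventions per block, which proves (iii).

We have $t_{j+2}=O(N_j)$, and $\epsilon_k$ is subexponential. So we can choose $T_j\to\infty$ with $T_j=o(N_j)$ such that $\lambda^{-T_j}=o(\min_{k<t_{j+2}}\epsilon_k)$. Then (4) gives (iv), and Lemma 1 with $R=\lceil\sqrt{N_j}\rceil$ gives (ii).

For the last assertion take instead $T_j=\lfloor\eta N_j/10\rfloor$ for large $j$. The exceptional times then have upper density at most $\vartheta\eta/5<\eta$, and the errors in (4) are exponentially small in $k$. ∎

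## 4 Chemical reactor

The reactor of [1] has conversion $\alpha$, temperature $\Theta$ and recycle ratio $f$; its chaotic regimes were studied in [17]. Let $k$ count the passes of a fluid element through the tube. Replace the factor $\exp(-\omega/k)$ by $u_k\ge0$, constant during a pass. Along a characteristic, $0\le\xi\le1$, the balances are

$$\begin{aligned}
\frac{d\alpha}{d\xi}&=u_k(1-f)Da\,(1-\alpha)^ne^{\gamma E(\Theta)},\qquad E(\Theta)=\frac{\beta\Theta}{1+\beta\Theta},\\
\frac{d\Theta}{d\xi}&=\frac{d\alpha}{d\xi}+\kappa(\Theta_H-\Theta),\qquad \kappa=(1-f)\delta.
\end{aligned} \tag{8}$$

The inlet state is $f(\alpha_k,\Theta_k)$, and the outlet state is $F_{u_k}(\alpha_k,\Theta_k)$. For $\alpha<1/f$, the map $F_u$ is a linear map followed by a smooth flow, so it is a diffeomorphism onto its image.

**Theorem 3.** *Fix $0<f<1$, $\delta>0$, $\beta>0$ and $n\ge1$. For every sufficiently large $\gamma$, there is a nonempty open set of pairs $(Da,\Theta_H)$ on which (8) satisfies (H1)–(H4), for every bounded $S\subset[0,1]\times[0,\infty)$. On this set $u_*$ is continuous and takes the value $1$. The horseshoe has entropy $\log\frac{1+\sqrt5}2$.*

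The values $f=0.5$, $\delta=3$, $\beta=2$, $n=1.5$ used in [1] are included.

The proof reduces the reactor to an explicit one-dimensional map. Put $a=fe^{-\kappa}$. Given $b>a$ and $c\in\mathbb R$, define

$$d=\frac{a(1-f)}b,\qquad \Theta_*=\frac{fd+a(1-f-d)}{1-f}>0,\qquad \varepsilon=\frac1{\gamma E'(\Theta_*)},\qquad \Theta_I=\Theta_*-\frac{\varepsilon c}{1-f}.$$

Choose the reactor parameters

$$\Theta_H=\Theta_I+d,\qquad Da=\kappa d\,(1-f)^{-n-1}e^{-\gamma E(\Theta_I)},$$

and introduce coordinates $(x,y)$ by

$$1-\alpha=\varepsilon^2x,\qquad f\Theta=\Theta_I+\varepsilon y.$$

The definitions give the identity

$$f\Theta_H+a(1-f-d)=\Theta_I+\varepsilon c. \tag{9}$$

**Lemma 2.** *As $\gamma\to\infty$, the map $F_u(x,y)$ converges to $(0,g_u(y))$, where*

$$g_u(y)=c+ay+b\log\left(1+e^{-y}/u\right). \tag{10}$$

*The convergence holds with all derivatives in $(x,y,u)$, uniformly on compact sets with $u>0$, and locally uniformly in $(b,c)$.*

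*Proof.* We prove uniform convergence for $(x,y,u)$ in a thin complex neighbourhood of a real compact set. All solutions below depend holomorphically on these data, so Cauchy's estimates give convergence of the derivatives.

Put $s=1-\alpha$, $v=\Theta+s$ and $H=\gamma(E(\Theta)-E(\Theta_I))$. Equations (8) become

$$\frac{ds}{d\xi}=-u\kappa d\left(\frac s{1-f}\right)^ne^H,\qquad \frac{dv}{d\xi}=\kappa(\Theta_H-v+s). \tag{11}$$

The inlet values are $s_0=1-f+f\varepsilon^2x$ and $v_0=\Theta_I+\varepsilon y+s_0$.

*Ignition.* Take as independent variable the real number $r$ defined by

$$s=s_0(1-\varepsilon r),\qquad 0\le r\le r_1=(1-\varepsilon^3)/\varepsilon.$$

Write $\xi=\varepsilon\zeta$ and $v=v_0+\varepsilon q$. Then $\Theta=\Theta_I+\varepsilon\theta$ with $\theta=y+s_0r+q$, and

$$\frac{d\zeta}{dr}=\frac{s_0}{u\kappa d}\left(\frac{1-f}s\right)^ne^{-H},\qquad \frac{dq}{dr}=\kappa(d-\varepsilon\theta)\frac{d\zeta}{dr},\qquad \zeta(0)=q(0)=0. \tag{12}$$

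On bounded $r$-intervals, $H\to\theta$ and (12) is a regular perturbation of a system with solution

$$q=\log\left(1+(1-e^{-(1-f)r})e^{-y}/u\right),\qquad \zeta=q/(\kappa d).$$

This solution is bounded on $[0,\infty)$, because $\operatorname{Re}(e^{-y}/u)>0$.

While $q$ stays bounded, $\operatorname{Im}\theta$ is bounded and $\Theta$ stays near a fixed compact interval of positive numbers. There $E'$ is bounded above and below, so $\operatorname{Re}H\ge c_1r-C$ with $c_1>0$. Moreover,

$$(1-\varepsilon r)^{-n}\le Ce^{c_1r/2}\quad\text{on }[0,r_1].$$

Indeed, the left side is at most $2^n$ for $r\le1/(2\varepsilon)$, and at most $\varepsilon^{-3n}$ afterwards. Both derivatives in (12) are therefore $O(e^{-c_1r/2})$.

Thus, beyond a large fixed $r$, the total changes of $q$ and $\zeta$ are arbitrarily small, uniformly in $\varepsilon$. This keeps $q$ bounded and continues the solution to $r_1$. The end values satisfy

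$$q_1\to\log(1+e^{-y}/u),\qquad \zeta_1-q_1/(\kappa d)\to0. \tag{13}$$

*Cooling.* Integrate (11) along the segment $\xi=\xi_1+t(1-\xi_1)$, $0\le t\le1$, where $\xi_1=\varepsilon\zeta_1$. Initially $s=s_0\varepsilon^3$ and $v=v_1:=v_0+\varepsilon q_1$. While $|s|\le2\varepsilon^3$, the second equation gives

$$\Theta=\Theta_H+(v_1-\Theta_H)e^{-\kappa(\xi-\xi_1)}+O(\varepsilon^3). \tag{14}$$

The limits of $q_1$ and $\zeta_1$ are real for real data. If the complex neighbourhood is thin enough, independently of large $\gamma$, then (14) makes $\operatorname{Im}\Theta/\varepsilon$ small, and hence also $\operatorname{Im}H$.

The first equation therefore has the form $ds/dt=-Z(t)s^n$ with $\operatorname{Re}Z>0$. For $n=1$, the modulus of $s$ decreases. For $n>1$, the real part of $s^{1-n}$ increases. In both cases $|s|\le(1+o(1))|s_0|\varepsilon^3$, so the bound $|s|\le2\varepsilon^3$ persists to the outlet.

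For real data, the two stages give the real solution of (8). The new value of $x$ is $O(\varepsilon)$. By (13) and (14),

$$f\Theta(1)=f\Theta_H+a(1-f-d)+\varepsilon a\left(y+q_1+\frac{1-f-d}d\,q_1\right)+o(\varepsilon).$$

Using (9) and $b=a(1-f)/d$, the new value of $y$ is $c+ay+bq_1+o(1)$. ∎

*Proof of Theorem 3.* We pass from a piecewise linear map to (10), and then to the reactor.

*Step 1. A piecewise linear map.* Put $b=a+\sigma$ and $y=|c|Y$. As $c\to-\infty$, the map $g=g_1$ converges in the coordinate $Y$ to

$$G(Y)=\begin{cases}-1-\sigma Y,&Y\le0,\\ -1+aY,&Y\ge0.\end{cases}$$

The convergence is uniform, and it is $C^1$ away from $0$. Take $\sigma>2+2/a$ and put

$$I_1=\left[-\tfrac12,-\tfrac1{4\sigma}\right],\qquad I_2=\left[\tfrac1{4a},\tfrac1a\right].$$

The interval $G(I_1)=[-\frac34,\frac\sigma2-1]$ contains $I_1$, $I_2$ and $0$ in its interior. The interval $G(I_2)=[-\frac34,0]$ contains $I_1$ in its interior and misses $I_2$. If lengths on $I_2$ are given weight $a/2$, the three transitions expand by $\sigma$, $\sigma a/2$ and $2$. The fixed point $Y_P=-1/(1+\sigma)$ lies inside $I_1$.

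The corner has the orbit $0\mapsto-1\mapsto\sigma-1$. Put $Y_\infty=-1/(1-a)$. As long as the intervening iterates are positive,

$$G^{j+2}(0)=Y_\infty+a^j(\sigma-1-Y_\infty). \tag{15}$$

Fix $j$ large. The right side of (15) is below $Y_P$ at $\sigma=3+2/a$, and above $Y_P$ for large $\sigma$. Their difference is rational in $\sigma$, so it changes sign at some zero $\sigma_1>3+2/a$. At $\sigma_1$, the intervening terms decrease to $(1+Y_P)/a>0$. Hence (15) is valid near $\sigma_1$. Put $k_0=j+2$.

*Step 2. The smooth map.* Fix $|c|$ large, and restrict $\sigma$ to a small interval around $\sigma_1$. The map $g$ has the same covering and expansion properties on $|c|I_1$ and $|c|I_2$, and has a fixed point $y_P\in|c|I_1$.

Its only critical point is the minimum $y_c=\log(\sigma/a)$, which lies inside $g(|c|I_1)$. The iterates $g(y_c),\dots,g^{k_0-1}(y_c)$ differ from $y_c$. Thus $g^{k_0}$ has a strict extremum at $y_c$ on a short interval $J$ around it. The analytic function $\sigma\mapsto g^{k_0}(y_c)-y_P$ takes both signs, so it changes sign at some zero $\sigma_0$.

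We have $\partial_ug_u<0$ and $g'(y_P)\ne0$. Hence the equation $g_u(y)=y_P$ defines, near $y_P$, a strictly monotone function $u=U_0(y)$ with $U_0(y_P)=1$. Shrink $J$ and take a small interval $[\sigma_-,\sigma_+]$ around $\sigma_0$. Then $U_0\circ g^{k_0}$ has a strict interior extremum on $J$. Its value is above $1$ at one of $\sigma_\pm$ and below $1$ at the other.

*Step 3. The reactor.* Let $\gamma$ be large and $\sigma\in[\sigma_-,\sigma_+]$. By Lemma 2, $F$ maps the rectangles $[-1,1]\times|c|I_i$ across one another as in Step 1. It contracts horizontally and expands vertically in the weighted metric. The cone criterion [15,16] gives a horseshoe coded by the sequences of 1's and 2's with no two consecutive 2's. This shift is mixing and has the stated entropy. Let $P$ correspond to the constant sequence of 1's.

As $\gamma\to\infty$, the stable contraction factor $\mu$ tends to $0$ while $M$ stays bounded. This gives (H1). The manifold $W^s_{\rm loc}(P)$ converges in $C^1$ to the segment $y=y_P$, and $\partial_uF_u$ converges to the nonzero vertical vector $(0,\partial_ug_u)$. This gives (H2).

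The manifold $W^u_{\rm loc}(P)$ converges to $\{0\}\times|c|I_1$. Its image therefore contains an arc, depending continuously on $\sigma$, that is uniformly close to $\{0\}\times J$. Let $\Gamma$ be the $k_0$-th image of this arc. The function $U$ exists near $\Gamma$ and converges to $U_0$, so Step 2 gives (H3). The value $u_*$ is continuous in $\sigma$ and crosses $1$.

It remains to check (H4). Take $u_\circ=0$. The map

$$F_0(\alpha,\Theta)=\left(f\alpha,\ \Theta_H+(f\Theta-\Theta_H)e^{-\kappa}\right)$$

is an affine contraction. Its fixed point $z_\circ$ attracts bounded sets uniformly.

Now let $u\to\infty$ with $\gamma$ fixed. Since $\Theta_H>0$, a nonnegative temperature stays nonnegative. Thus $ds/d\xi\le-u(1-f)Da\,s^n$, and $s(\xi)\to0$ for every $\xi>0$. By (11), $F_u$ converges locally uniformly on $[0,1]\times[0,\infty)$ to

$$F_\infty(\alpha,\Theta)=\left(1,\ \Theta_H+(f\Theta+1-f\alpha-\Theta_H)e^{-\kappa}\right).$$

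By (9), this map acts on the line $\alpha=1$ as $y\mapsto c+ay$. It attracts every state to $(x,y)=(0,y_\infty)$, where $y_\infty=c/(1-a)$. So a finite string of large parameter values carries $z_\circ$ arbitrarily close to this point.

By (10), $y_P>y_\infty$. As $u$ runs from $0$ to $\infty$, the value $g_u(y_\infty)$ decreases from $+\infty$ to $y_\infty$, with nonzero derivative. It therefore crosses $y_P$ transversally, at a value of $u$ independent of $\gamma$. By Lemma 2, one further step puts the trajectory on $W^s_{\rm loc}(P)$.

The horseshoe, the interior extremum and all the transversal crossings persist under small changes of $Da$ and $\Theta_H$, and $u_*$ varies continuously. This gives the open set. ∎

## Conclusions

Theorems 2 and 3 replace the finite numerical observation of [1] by a proof valid for all time. One schedule brings every state in a given bounded set exponentially close to a single trajectory of the reactor. If the target is typical for the measure of maximal entropy of the horseshoe, this trajectory has the statistics of a chaotic motion. No measurement is used, and only logarithmically many passes are altered. At the parameters where $u_*=1$, the alterations tend to zero. For the logistic map, both their exponential decay rate and their asymptotic number are optimal.

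The reactor theorem requires large $\gamma$ and suitably chosen $Da$ and $\Theta_H$. The assumptions have not been checked at the values $\gamma=15$, $Da=0.15$, $\Theta_H=-0.025$ of [1], and nothing is claimed about the particular factor $\exp(-\omega/k)$. The schedule presumes an exact model, and its finite start-up uses both a shutdown and a strongly increased reaction rate. The optimal constants are proved only for the logistic map.
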